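\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Vanishing viscosity by duality]
{A short proof of finite time vanishing viscosity in the plane with nondecaying vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76D05, 35Q31}
\keywords{Fluid mechanics, inviscid limit, duality}

\begin{abstract}
For planar flows with finite energy and bounded initial vorticity, Cozzi proved that the Navier-Stokes velocity converges uniformly to the Euler velocity on every finite time interval, with an explicit rate. We give a short proof of this theorem by testing the vorticity equation against a truncated Biot-Savart kernel carried along a smooth flow. The proof also reaches the endpoint exponent in the rate.
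\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent An incompressible fluid of viscosity $\nu>0$ filling the plane obeys the Navier-Stokes equations
\begin{equation*}
(NS)\quad
\begin{cases}
\partial_t v_\nu+v_\nu\cdot\nabla v_\nu-\nu\Delta v_\nu=-\nabla p_\nu,\\
\dv v_\nu=0,\qquad v_\nu|_{t=0}=v^0,
\end{cases}
\end{equation*}
and an ideal fluid obeys the Euler equations
\begin{equation*}
(E)\quad
\begin{cases}
\partial_t v+v\cdot\nabla v=-\nabla p,\\
\dv v=0,\qquad v|_{t=0}=v^0.
\end{cases}
\end{equation*}
Our subject is the rate at which $v_\nu$ approaches $v$ as $\nu\to0$. We write $\omega(u)=\partial_1u^2-\partial_2u^1$ for the vorticity of a vector field $u$, and we set $\omega^0=\omega(v^0)$ and $\omega_\nu=\omega(v_\nu)$. The field $v^0$ is always divergence-free.

When the vorticity is bounded and decays, uniqueness for ($E$) goes back to Yudovich \cite{Y}. In this setting Chemin \cite{Ch} bounded $v_\nu-v$ in $L^2$ by a power of $\nu$ whose exponent decreases exponentially in time. Seis \cite{Seis} later refined that bound using transport distances. For vorticity without decay, the solution of ($E$) is specified by the following result of Serfati \cite{S} (see also \cite{AKLL}).

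\begin{theorem}[Serfati]\label{serfati}
Suppose that $v^0$ and $\omega^0$ are bounded, and let $T>0$. Then ($E$) has exactly one weak solution $(v,p)$ such that $v$ and $\omega(v)$ are bounded on $[0,T]\times\R^2$, $p\in L^\infty([0,T];C(\R^2))$, $p(t,0)=0$, and $p(t,x)=o(|x|)$ as $|x|\to\infty$.
\end{theorem}

For such data, Cozzi \cite{C1} proved that $v_\nu\to v$ uniformly for a short time. In \cite{C2} she assumed that $v^0\in L^2(\R^2)$ and $\omega^0\in L^\infty(\R^2)$, and she obtained
\begin{equation}\label{cozzi}
\|v_\nu-v\|_{L^\infty([0,T];L^\infty(\R^2))}\le C(T+1)(\sqrt\nu)^{\alpha e^{-C_1T}}
\end{equation}
for all $T>0$ and $\alpha\in(0,1)$. She then extended finite time convergence to infinite energy in \cite{C3}. More recently, Tai and Zheng \cite{TZ} and Radke \cite{R} have estimated $v_\nu-v$ in the uniformly local $L^2$-norm. Uniform convergence is deduced in \cite{TZ} by an interpolation inequality, which halves the exponent of a rate.

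We give a new proof of (\ref{cozzi}), which allows $\alpha=1$ and removes the factor $T+1$ (Theorem \ref{main}). The proof in \cite{C2} works in the Besov space $\dot B^0_{\infty,\infty}$. It combines a frequency-localized inequality from \cite{C1}, a commutator estimate obtained from Bony's decomposition, Osgood's lemma, and a criterion of Duchon and Robert for energy conservation. None of these is needed here. Our estimate rests on the energy inequality and the maximum principle for ($NS$), together with the linear Gronwall inequality. Theorem \ref{serfati} serves only to identify the limit.

The idea is as follows. Let $K_\eps$ be the Biot-Savart kernel cut off to the annulus $\eps\le|x|\le1/\eps$. Convolution with $K_\eps$ recovers a velocity from its vorticity up to an error $O(\eps)$. To estimate a difference of velocities at time $T$, it therefore suffices to pair the difference of vorticities with a translate of $K_\eps$. We carry this test function back to time zero along a smooth velocity field, itself built from $K_\eps$. All derivatives then fall on the test function, and the equations never have to be regularized. Both the size of the test function and its growth rate are $O(\log(1/\eps))$. We absorb both by letting $\eps$ increase from $\sqrt\nu$ according to $\eps'=A\eps\log(1/\eps)$, with $A$ large.

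Several of these ingredients are borrowed. The division into three ranges of scales, with the smallest controlled by vorticity and the largest by energy, is that of \cite{C2}, transferred to physical space. Smoothing the velocity at a scale tied to $\nu$ appears there and in Constantin and Wu \cite{CW}. Cutting off the Biot-Savart kernel is a device of Serfati \cite{S,AKLL}. Testing against a solution of a backward equation is Holmgren's classical method, used for vanishing viscosity limits in \cite{CS}, for instance. The time-dependent scale with a large parameter is modeled on the estimates with loss of regularity introduced by Bahouri and Chemin \cite{BC}.

Section \ref{kernel} introduces $K_\eps$. Section \ref{solutions} recalls the basic bounds for ($NS$) and identifies uniform limits of its solutions. Section \ref{result} contains the main theorem and its proof, apart from a bound on the test function, which occupies Section \ref{last}.

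\section{A Definition and a Technical Lemma}\label{kernel}

Let $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The Biot-Savart kernel $K(x)=x^\perp/(2\pi|x|^2)$ satisfies $\dv K=0$ and $\omega(K)=\delta_0$. Fix a smooth radial function $\chi:\R^2\to[0,1]$ with $\chi=1$ for $|x|\le\frac12$ and $\chi=0$ for $|x|\ge1$. For $0<\eps\le1$, set
\begin{equation*}
K_\eps(x)=\chi(\eps x)\Big(1-\chi\Big(\frac{x}{2\eps}\Big)\Big)K(x).
\end{equation*}
This field is smooth and vanishes unless $\eps<|x|<1/\eps$. It is divergence-free, because the cutoffs are radial and $K$ is tangent to circles.

\begin{lemma}\label{BS}
There is an absolute constant $C$ such that, for $0<\eps\le1$,
\begin{equation}\label{size}
\|\nabla K_\eps\|_{L^1}+\eps\|\nabla^2K_\eps\|_{L^1}\le C\log(1/\eps),
\end{equation}
and such that every divergence-free $u\in L^2(\R^2)$ with bounded vorticity satisfies
\begin{equation}\label{approx}
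\|u-K_\eps*\omega(u)\|_{L^\infty}\le C\eps\big(\|u\|_{L^2}+\|\omega(u)\|_{L^\infty}\big).
\end{equation}
\end{lemma}

\begin{proof}
The $k$-th derivatives of $\chi(x/r)$ are $O(|x|^{-k})$ uniformly in $r>0$, so those of $K_\eps$ are $O(|x|^{-k-1})$ uniformly in $\eps$. Hence $|\nabla K_\eps|+\eps|\nabla^2K_\eps|\le C|x|^{-2}$ on $\eps<|x|<1/\eps$, and integration gives (\ref{size}).

Next let $F(x)=\chi(\eps x)K(x)$. This field is compactly supported and divergence-free, and
\begin{equation*}
\omega(F)=\delta_0+h_\eps,\qquad h_\eps(x)=\eps^2h(\eps x),\qquad h=\nabla^\perp\chi\cdot K\in C_c^\infty(\R^2).
\end{equation*}
Writing $u=\nabla^\perp\psi$ and using $\Delta F=\nabla^\perp\omega(F)$, we find
\begin{equation*}
F*\omega(u)=F*\Delta\psi=\Delta F*\psi=\omega(F)*u=u+h_\eps*u.
\end{equation*}
Therefore $u-K_\eps*\omega(u)=(F-K_\eps)*\omega(u)-h_\eps*u$. Since
\begin{equation*}
\|F-K_\eps\|_{L^1}\le\int_{|x|\le2\eps}|K|\,dx=2\eps
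\qquad\text{and}\qquad
\|h_\eps\|_{L^2}=\eps\|h\|_{L^2},
\end{equation*}
H\"older's inequality gives (\ref{approx}).
\end{proof}

\section{Properties of Solutions to the Navier-Stokes Equations with Nondecaying Vorticity}\label{solutions}

From now on $v^0\in L^2(\R^2)$ and $\omega^0\in L^\infty(\R^2)$. The letter $C$, with or without a subscript, denotes a positive constant depending only on $\|v^0\|_{L^2}$ and $\|\omega^0\|_{L^\infty}$.

We use the classical two-dimensional theory of ($NS$); see \cite[Chapter 3]{L}. The Leray solution $v_\nu$ is unique, belongs to $C([0,\infty);L^2)$, depends continuously on $v^0$ in $L^2$, and is smooth for $t>0$. Its pressure is $p_\nu=\sum_{i,j}R_iR_j(v_\nu^iv_\nu^j)$, where the $R_i$ are the Riesz transforms. For all $t\ge0$,
\begin{equation}\label{apriori}
\|v_\nu(t)\|_{L^2}\le\|v^0\|_{L^2},\qquad \|\omega_\nu(t)\|_{L^\infty}\le\|\omega^0\|_{L^\infty}.
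\end{equation}
The first bound is the energy inequality. The second is the maximum principle for the vorticity equation
\begin{equation}\label{vort}
\partial_t\omega_\nu+\dv(v_\nu\omega_\nu)=\nu\Delta\omega_\nu,
\end{equation}
applied with mollified data and extended by continuous dependence (see also \cite{ST}). Since $K_1=0$, the case $\eps=1$ of (\ref{approx}) gives
\begin{equation}\label{bounded}
\|v_\nu(t)\|_{L^\infty}\le C\qquad\text{for all }t\ge0.
\end{equation}
In particular $v^0$ is bounded, and Theorem \ref{serfati} applies to it.

\begin{lemma}\label{limit}
If $v_\nu$ converges uniformly on $[0,T]\times\R^2$ as $\nu\to0$, then its limit $u$ is the velocity $v$ of Theorem \ref{serfati}.
\end{lemma}

\begin{proof}
The limit is divergence-free and inherits (\ref{apriori}) and (\ref{bounded}). Since
\begin{equation*}
\|v_\nu^iv_\nu^j-u^iu^j\|_{L^2}\le2\|v^0\|_{L^2}\|v_\nu-u\|_{L^\infty},
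\end{equation*}
the pressures $p_\nu$ converge in $L^\infty([0,T];L^2)$ to $q=\sum_{i,j}R_iR_j(u^iu^j)$. Passing to the limit in the weak form of ($NS$) shows that $(u,q)$ solves ($E$).

It remains to check the conditions on the pressure. Lemma \ref{BS} with $\eps=|x-y|\le1$ gives $|u(t,x)-u(t,y)|\le C\eps(1+\log(1/\eps))$. Thus $f=u^iu^j$ is bounded in $L^2\cap C^{1/2}$, uniformly in $t$. In the standard formula
\begin{equation*}
R_iR_jf(x)=-\frac{\delta_{ij}}2f(x)+\int_{\R^2}k_{ij}(y)\big(f(x-y)-\mathbf 1_{|y|<1}f(x)\big)\,dy
\end{equation*}
we have $|k_{ij}(y)|\le C|y|^{-2}$. Using the $C^{1/2}$ bound for $|y|<1$ and the $L^2$ bound for $|y|\ge1$, we see that $q$ is bounded, and continuous in $x$. So $(u,q-q(t,0))$ lies in the uniqueness class of Theorem \ref{serfati}.
\end{proof}

\section{Statement and Proof of the Main Theorem}\label{result}

\begin{theorem}\label{main}
Suppose that $v^0\in L^2(\R^2)$ and $\omega^0\in L^\infty(\R^2)$. Denote by $v_\nu$ the Leray solution of ($NS$) and by $v$ the solution of ($E$). There are constants $C$ and $C_1$, determined by $\|v^0\|_{L^2}$ and $\|\omega^0\|_{L^\infty}$, such that
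\begin{equation}\label{rate}
\|v_\nu-v\|_{L^\infty([0,T];L^\infty(\R^2))}\le C(\sqrt\nu)^{\alpha e^{-C_1T}}
\end{equation}
for all $\nu>0$, $T>0$, and $\alpha\in(0,1]$. In particular, (\ref{cozzi}) holds.
\end{theorem}

We deduce the theorem from a comparison of two viscous solutions.

\begin{prop}\label{cauchy}
There are constants $C$ and $C_1$ such that, whenever $0<\mu\le\nu<1$ and $t\ge0$,
\begin{equation*}
\|(v_\nu-v_\mu)(t)\|_{L^\infty}\le C(\sqrt\nu)^{e^{-C_1t}}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cauchy}, the family $v_\mu$ is uniformly Cauchy on $[0,T]\times\R^2$ as $\mu\to0$. By Lemma \ref{limit}, its limit is $v$. For $\nu<1$, letting $\mu\to0$ in the proposition gives (\ref{rate}), because $e^{-C_1t}\ge\alpha e^{-C_1T}$ when $t\le T$. For $\nu\ge1$, (\ref{rate}) follows from (\ref{bounded}), which the limit $v$ also satisfies.
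\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Let $A>0$ be a parameter, to be fixed at the end. No constant below depends on it. Define
\begin{equation*}
\eps(t)=(\sqrt\nu)^{e^{-At}},\qquad \ell(t)=\log\frac1{\eps(t)}.
\end{equation*}
Then $\eps$ increases, $\ell$ decreases, and
\begin{equation}\label{scale}
\sqrt\nu\le\eps<1,\qquad \eps'=A\ell\eps.
\end{equation}
Set $\bar v=v_\nu-v_\mu$ and $\bar\omega=\omega_\nu-\omega_\mu$. Our goal is to bound
\begin{equation*}
Q=\sup_{t\ge0}\frac{\|\bar v(t)\|_{L^\infty}}{\eps(t)},
\end{equation*}
which is finite by (\ref{bounded}) and (\ref{scale}).

We first construct the test function. By Lemma \ref{BS} and (\ref{apriori}), the divergence-free field $b(t)=K_{\eps(t)}*\omega_\mu(t)$ satisfies, at each time,
\begin{equation}\label{drift}
\|v_\mu-b\|_{L^\infty}\le C\eps,\qquad
\|\nabla b\|_{L^\infty}+\eps\|\nabla^2b\|_{L^\infty}\le C\ell.
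\end{equation}
Since $K_\eps\in C_c^\infty$ and $v_\mu\in C([0,\infty);L^2)$, the field $b$ and each of its spatial derivatives are bounded and continuous in $(t,x)$. Fix $T>0$, a point $x_0\in\R^2$, and a unit vector $\xi$. Let $\phi$ be the solution on $[0,T]$ of
\begin{equation}\label{dual}
\partial_t\phi+b\cdot\nabla\phi=0,\qquad \phi(T,x)=\xi\cdot K_{\eps(T)}(x_0-x).
\end{equation}
As $\phi$ is constant along the flow of $b$, it is $C^1$ in $t$, smooth in $x$, and compactly supported. We measure it by
\begin{equation*}
N(t)=\|\nabla\phi(t)\|_{L^1}+\eps(t)\|\nabla^2\phi(t)\|_{L^1}.
\end{equation*}
The following bound is proved in Section \ref{last}.

\begin{lemma}\label{key}
There is a constant $C_0$ such that, if $A\ge2C_0$, then
\begin{equation*}
\int_0^T\eps(t)N(t)\,dt\le\frac CA\,\eps(T).
\end{equation*}
\end{lemma}

Assume that $A\ge2C_0$, and consider
\begin{equation*}
I(t)=\int_{\R^2}\bar\omega\,\phi\,dx=-\int_{\R^2}\bar v\cdot\nabla^\perp\phi\,dx.
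\end{equation*}
This function is continuous on $[0,T]$, with
\begin{equation*}
I(0)=0,\qquad I(T)=\xi\cdot\big(K_{\eps(T)}*\bar\omega(T)\big)(x_0).
\end{equation*}
For $t>0$, equations (\ref{vort}) and (\ref{dual}) and the identity $v_\nu\omega_\nu-v_\mu\omega_\mu=v_\mu\bar\omega+\bar v\omega_\nu$ give
\begin{equation*}
I'=\int_{\R^2}\big((v_\mu-b)\bar\omega+\bar v\omega_\nu\big)\cdot\nabla\phi\,dx
+\int_{\R^2}(\nu\omega_\nu-\mu\omega_\mu)\Delta\phi\,dx.
\end{equation*}
Here the vorticities are bounded by (\ref{apriori}), while $|v_\mu-b|\le C\eps$, $|\bar v|\le Q\eps$, and $\mu\le\nu\le\eps^2$. Hence
\begin{equation*}
|I'|\le C(1+Q)\,\eps N.
\end{equation*}
We integrate this using Lemma \ref{key} and take the supremum over $x_0$ and $\xi$, to get
\begin{equation*}
\|K_{\eps(T)}*\bar\omega(T)\|_{L^\infty}\le\frac{C_2}{A}(1+Q)\,\eps(T).
\end{equation*}
By (\ref{approx}) and (\ref{apriori}), the field $\bar v(T)$ differs from $K_{\eps(T)}*\bar\omega(T)$ by at most $C_3\eps(T)$. Since $T>0$ was arbitrary and $\bar v(0)=0$, it follows that
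\begin{equation*}
Q\le C_3+\frac{C_2}{A}(1+Q).
\end{equation*}
The choice $A=2\max\{C_0,C_2\}$ gives $Q\le2C_3+1$. This proves the proposition with $C_1=A$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{last}

Write $D=\partial_t+b\cdot\nabla$. Differentiating $D\phi=0$ in space gives
\begin{align*}
D\,\partial_j\phi&=-\partial_jb\cdot\nabla\phi,\\
D\,\partial_j\partial_k\phi&=-\partial_jb\cdot\nabla\partial_k\phi-\partial_kb\cdot\nabla\partial_j\phi-\partial_j\partial_kb\cdot\nabla\phi.
\end{align*}
By (\ref{drift}), at each time we therefore have
\begin{equation*}
\|D\nabla\phi\|_{L^1}+\eps\|D\nabla^2\phi\|_{L^1}\le C_0\,\ell N.
\end{equation*}
The flow of $b$ preserves area, so integration along trajectories gives
\begin{equation*}
\|f(t)\|_{L^1}\le\|f(T)\|_{L^1}+\int_t^T\|Df(s)\|_{L^1}\,ds
\end{equation*}
for $f=\nabla\phi$ and for $f=\nabla^2\phi$. Multiply the second of these inequalities by $\eps(t)$ and add it to the first. Since $\eps(t)\le\eps(s)$ for $s\ge t$, we obtain
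\begin{equation*}
N(t)\le N(T)+C_0\int_t^T\ell(s)N(s)\,ds.
\end{equation*}
Now $N(T)\le C\ell(T)\le C\ell(t)$ by (\ref{size}), and $\int_t^T\ell\,ds=A^{-1}\log(\eps(T)/\eps(t))$ by (\ref{scale}). For $A\ge2C_0$, Gronwall's inequality thus yields
\begin{equation*}
N(t)\le N(T)\Big(\frac{\eps(T)}{\eps(t)}\Big)^{C_0/A}\le C\ell(t)\Big(\frac{\eps(T)}{\eps(t)}\Big)^{1/2}.
\end{equation*}
Finally, since $\eps\ell=\eps'/A$,
\begin{equation*}
\int_0^T\eps N\,dt\le\frac CA\sqrt{\eps(T)}\int_0^T\frac{\eps'(t)}{\sqrt{\eps(t)}}\,dt\le\frac{2C}{A}\,\eps(T).
\end{equation*}
Lemma \ref{key} follows, and with it Theorem \ref{main}. \qed

\end{document}
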